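\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\dL}{\dot{\Lambda}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title[$F_{4,6}A_{2,2}$ and the Niemeier lattice $A_6^4$]{The holomorphic vertex operator algebra with weight one Lie algebra $F_{4,6}A_{2,2}$ and the Niemeier lattice $A_6^4$}
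\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam and Lin proved that $F_{4,6}A_{2,2}$ is the weight one Lie algebra of a strongly regular holomorphic vertex operator algebra of central charge $24$, and that each of $F_{4,6}A_{2,2}$, $E_{7,3}A_{5,1}$ and $A_{8,3}A_{2,1}^2$ determines such a vertex operator algebra up to isomorphism. In this paper, a short proof of these results is given. All three cases are treated as cyclic orbifolds of a single lattice vertex operator algebra, that of the Niemeier lattice $A_6^4$. The proof uses no dimension formula, no computer calculation, and no classification of modular invariants or of weight one Lie algebras.
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a strongly regular holomorphic vertex operator algebra (VOA) of central charge $24$. By the work of Schellekens \cite{Sc} (see also \cite{EMS1}), there are at most $71$ possibilities for the Lie algebra $V_1$. The last one to be realized was $F_{4,6}A_{2,2}$. Lam and Lin \cite{LL} proved that it occurs, and that $V$ is determined up to isomorphism by $V_1$ when $V_1$ is $F_{4,6}A_{2,2}$, $E_{7,3}A_{5,1}$ or $A_{8,3}A_{2,1}^2$. The last two Lie algebras had been realized in \cite{LS1}. The argument of \cite{LL} goes through a mirror extension of $L_{sl_9}(3,0)$, the classification of the modular invariants of $L_{sl_9}(3,0)$, a computation of its twisted modules, and a dimension formula.

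Several uniform treatments of the $70$ cases with $V_1\neq0$ have appeared since. One describes $V$ as a simple current extension \cite{Ho,La1} and obtains uniqueness from the automorphism groups of orbifolds of coinvariant sublattices of the Leech lattice \cite{BLS}. Another classifies the generalized deep holes of the Leech lattice VOA \cite{MS1,MS2,LM}. Closest to the present paper is the work of H\"ohn and M\"oller \cite{HM}, who obtain all $70$ VOAs as cyclic orbifolds of Niemeier lattice VOAs and prove uniqueness by the reverse orbifold method of Lam and Shimakura \cite{LS2} (see also \cite{EMS2}). They use a dimension formula, computer calculations in isometry groups, and Schellekens' decomposition of $V$ over its affine subVOA. These works prove much more than we do.

In this article, we give a direct proof of the existence and uniqueness theorems of \cite{LL} (cf.\ Theorems \ref{exist} and \ref{unique}). We also use orbifolds of a lattice VOA and their reverses. We do not claim that the orbifold realizations are new. They are of the kind classified in \cite{HM}, and the one for $A_{8,3}A_{2,1}^2$ is listed in \cite[Table 1]{La2}. The simplification is in the proof, and it comes from two observations.

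The first is that very little has to be known about the twisted modules. Usually one bounds the lowest conformal weights of all of them, deduces the dimension of the new Lie algebra from a dimension formula, and then identifies it. We exhibit just one twisted vector of conformal weight one, which in the uniqueness proof is the vacuum vector. It gives a root, and root lengths together with the identity $\dim V_1=24(1+h^\vee/k)$ then determine the Lie algebra. Only for $A_{8,3}A_{2,1}^2$ is there a further step, a choice between two automorphisms. Root lengths, twisted root vectors and this identity are familiar tools (cf.\ \cite{SS,LS1,MS2}); the point is that here they are enough.

The second is that the Niemeier lattice $A_6^4$ serves for all three Lie algebras. Its glue code has order $49$, which is prime to the orders $3$ and $6$ of our automorphisms, and the outer automorphism group of its VOA has order $24$. The conjugacy problem therefore reduces to the theorems of Sylow and Schur--Zassenhaus and to linear algebra in $\C^7$. This step follows the pattern of \cite[Section 3]{LS2}; coprimality is used in a similar way there and in \cite[Section 7]{LL}.

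The paper is arranged as follows. Section 2 states the general results that we use. In Section 3, we define an automorphism of order $6$ of the lattice VOA and find a vector in its twisted module. Section 4 proves existence. Section 5 proves uniqueness in the three cases and recovers the $\Z_2$-orbifold construction of \cite{LL} as a corollary.

\section{Preliminaries}

From now on, a \emph{holomorphic VOA} is always strongly regular and of central charge $24$. An eigenvalue of $L(0)$ is called a \emph{degree}, to distinguish it from a weight for a Cartan subalgebra.

\subsection{Weight one Lie algebras}
The Lie algebra $V_1$ has an invariant form defined by $a_1b=\la a,b\ra\mathbf{1}$. Let $(\cdot|\cdot)$ be the invariant form on a simple Lie algebra with $(\alpha|\alpha)=2$ for long roots. A simple subalgebra of $V_1$ has type $X_{l,k}$ if it has type $X_l$ and level $k$, that is, $\la\cdot,\cdot\ra=k(\cdot|\cdot)$ on it. We identify a Cartan subalgebra with its dual by $\la\cdot,\cdot\ra$, so that
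\[
\la\lambda,\mu\ra=(\lambda|\mu)/k\qquad\text{for weights $\lambda,\mu$ of $X_{l,k}$}.
\]
The \emph{norm} of $\mu$ is $\la\mu,\mu\ra$. Thus the long roots of $X_{l,k}$ have norm $2/k$.

\begin{theorem}[\cite{DM1,DM2,DM3}]\label{DM}
Let $V$ be a holomorphic VOA such that $V_1$ is not abelian. Then $V_1$ is semisimple, its simple ideals $\g_j$ have positive integral levels $k_j$, and it generates a subVOA $\bigotimes_jL_{\g_j}(k_j,0)$ with the same conformal vector as $V$. If $h_j^\vee$ is the dual Coxeter number of $\g_j$, then the ratio $r=h^\vee_j/k_j$ is independent of $j$, and
\begin{equation}\label{ratio}
\dim V_1=24(r+1).
\end{equation}
If $V_1$ has rank $24$, then $V$ is the VOA of the Niemeier lattice with the same root system.
\end{theorem}

In particular, $V$ is a direct sum of modules $\bigotimes_jL_{\g_j}(k_j,\lambda_j)$. Recall that the lowest degree of $L_\g(k,\lambda)$ is $(\lambda|\lambda+2\rho)/(2(k+h^\vee))$, where $\rho$ is the Weyl vector.

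\subsection{Orbifold construction and inner automorphisms}
Let $g$ be an automorphism of order $n$ of a holomorphic VOA $V$. There is a unique irreducible $g$-twisted module $V^T(g)$, and its degrees are congruent modulo $\frac1n\Z$ \cite{DLM}. We say that $g$ satisfies the \emph{orbifold condition} if these degrees lie in $\frac1n\Z$ and all degrees of $V^T(g^j)$ are positive for $0<j<n$.

\begin{theorem}[\cite{EMS1,CM}; see also {\cite[Section 4]{LS2}}]\label{orb}
If $g$ satisfies the orbifold condition, then there is a $\Z_n$-graded holomorphic VOA $\tilde V(g)=\bigoplus_{j\in\Z_n}M^j$, where $M^0=V^g$, each $M^j$ is a $V^g$-submodule of $V^T(g^j)$, and $M^1$ is the part of $V^T(g)$ of integral degree. Up to isomorphism, $\tilde V(g)$ depends only on the conjugacy class of the subgroup $\la g\ra$. The automorphism acting on $M^j$ as $e^{2\pi\sqrt{-1}j/n}$ satisfies the orbifold condition, and its orbifold is isomorphic to $V$.
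\end{theorem}

We call the last automorphism the \emph{reverse automorphism}.

Assume for the rest of this section that $V_1$ is semisimple, and let $\h$ be a Cartan subalgebra of the reductive Lie algebra $V_1^g$. Let $x\in\h$ be such that $\sigma_x=\exp(-2\pi\sqrt{-1}x_0)$ has finite order. By \cite[Proposition 5.4]{Li1}, the module $V^T(g\sigma_x)$ can be realized on the space $V^T(g)$ so that a vector of weight $\mu$ and degree $d$ acquires
\begin{equation}\label{shift}
\text{weight }\ \mu+x\qquad\text{and degree }\ d+\la x,\mu\ra+\tfrac12\la x,x\ra .
\end{equation}
The following is a variant of \cite[Lemma 3.5]{LS1}, for $g=1$.

\begin{lemma}\label{pos}
If $\sigma_x$ is non-trivial on $V_1$, then all degrees of $V^T(\sigma_x)$ are positive.
\end{lemma}

\begin{proof}
By \cite[Proposition 11.4 and Theorem 13.11]{K}, a vector of weight $\mu$ and degree $d$ in $L_\g(k,\lambda)$ satisfies $d\geq\frac12\la\mu,\mu\ra$, with equality only if $\la\mu,\alpha\ra\in\Z$ for all roots $\alpha$. Hence the same is true in $V$. The degree in \eqref{shift} equals
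\[
\bigl(d-\tfrac12\la\mu,\mu\ra\bigr)+\tfrac12\la\mu+x,\mu+x\ra\geq0 .
\]
If it were zero, $x=-\mu$ would be integral on all roots, and $\sigma_x$ would be trivial on $V_1$.
\end{proof}

\subsection{Root systems attached to an automorphism}
By a \emph{root} we now mean a non-zero weight of $\h\subset V_1^g$ on $V_1$. A \emph{block} of $V_1$ is the sum
\[
\fc=\fb\oplus g\fb\oplus\dots\oplus g^{m-1}\fb
\]
of a $g$-orbit of simple ideals. Here $m$ divides $n$. When a block is under discussion, $\fb$ and $m$ have this meaning and $k$ is the level of $\fb$. Note that $V_1^g$ is the orthogonal sum of its ideals $\fc^g$, so roots of different blocks are orthogonal.

\begin{lemma}\label{block}
The roots of a block $\fc$ form an irreducible, possibly non-reduced, root system $\Phi_\fc$ spanning $\h\cap\fc\neq0$. Moreover:
\begin{enumerate}
\item the longest roots of $\Phi_\fc$ have norm $2/(mk)$;
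\item either $\Phi_\fc$ has the type of $\fb$, or $(\fb,\Phi_\fc)$ is one of
\[
(A_{2l},BC_l),\quad(A_{2l-1},C_l),\quad(D_{l+1},B_l),\quad(E_6,F_4),\quad(D_4,G_2);
\]
\item if $\rk\Phi_\fc\geq3$, the ratio of the norms of two of its roots is a power of $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Projection to $\fb$ identifies $\fc^g$ with $\fb^{g^m}$ and divides the form by $m$, and all the $g^j\fb$ have the same weights. By \cite[Proposition 8.1]{K}, we may assume that $g^m|_\fb=\delta\exp(\operatorname{ad}y)$, where $\delta$ is a diagram automorphism with respect to a Cartan subalgebra $\ft$ of $\fb$ and $y\in\ft^\delta$. Then $\ft^\delta$ is a Cartan subalgebra of $\fb^{g^m}$, so $\Phi_\fc$ is obtained by restricting the roots of $\fb$ to $\ft^\delta$. This is the usual folding \cite[Section 8.3]{K}, which gives the first assertion and (2). The highest root is fixed by $\delta$, which gives (1). Finally, (3) holds for every irreducible root system other than $G_2$.
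\end{proof}

We shall also use that, for $l=5,6$, an irreducible root system of rank $l$ containing $A_l$ is equal to $A_l$. Indeed, the Weyl groups of the others have order not divisible by $(l+1)!$.

\section{The lattice VOA of type $A_6^4$}

\subsection{Automorphisms and twisted modules}\label{lattice}
Let $N$ be the Niemeier lattice with root lattice $Q=A_6^4$, and put $W=V_N$, so that $W_1=sl_7^{\oplus4}$. Let $H$ be the quotient of $O(N)$ by the Weyl group. We recall three facts.

\smallskip
(N1) \cite[Table 16.1]{CS} The glue code $N/Q$ has order $49$ and is generated by $[1216]$, $[1621]$, $[1162]$. Hence the cyclic permutation $\tau$ of the last three components preserves $N$. The group $H$ has order $24$, and its subgroup preserving every component is $\{\pm1\}$.

\smallskip
(N2) \cite{DN} The group $\Aut(W)$ is generated by the inner automorphisms and the lifts $\hat\nu$ of the isometries $\nu$ of $N$. An automorphism fixing $\C\otimes N$ pointwise is of the form $\sigma_y$ with $y\in\C\otimes N$. Hence the image of $\Aut(W)$ in $\Out(W_1)$ is $H$, and the automorphisms which are trivial on $W_1$ form a group $Z\cong Q^*/N$ of order $49$.

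\smallskip
(N3) (\cite{Le,DL}; see also \cite[Section 2]{HM}) For $\nu\in O(N)$ with eigenvalues $e^{2\pi\sqrt{-1}a_j}$, $0\leq a_j<1$, put $d_\nu=\frac14\sum_{j=1}^{24}a_j(1-a_j)$. Every automorphism of $W$ of finite order is conjugate to some $\hat\nu\sigma_y$ with $y\in\Q\otimes N^\nu$, and the degrees of its twisted module are at least $d_\nu$. In particular, they are positive if the automorphism is not inner. Suppose that $N^\nu=0$. Then $W^T(\hat\nu)$ has lowest degree $d_\nu$. On the finite dimensional subspace of this degree, the zero mode of a root vector $e^\alpha$ is a non-zero multiple of an element of a central extension of $N$, so it is invertible.

\subsection{A twisted vector of degree one}
Take $\nu=-\tau$. The numbers $a_j$ are $\frac12,\frac16,\frac56$, with multiplicities $12,6,6$. Thus $N^\nu=0$ and $d_\nu=\frac76$.

The automorphism $\theta=\hat\nu^3$ is a lift of $-1$. It is therefore an involution, acting on each $sl_7$ as $X\mapsto-X^t$ in a suitable basis. The automorphism $\hat\nu^2$ has order $3$ and multiplies the root vectors of the first $sl_7$ by signs, so it is trivial there. As $so_7$ has index $2$ in $sl_7$, we obtain
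\[
W_1^{\hat\nu}=so_7\oplus\fs\quad\text{of type }B_{3,2}B_{3,6},
\]
where $\fs$ is embedded diagonally in the last three ideals.

Fix a Cartan subalgebra $\h$ of $W_1^{\hat\nu}$ and use the usual coordinates for weights of $B_3$. Let $x\in\h$ be the element of the first summand on which a weight $(\mu_1,\mu_2,\mu_3)$ takes the value $\frac13(\mu_1+\mu_2+\mu_3)$. Its eigenvalues on $\C^7$ are $\frac13,0,-\frac13$, with multiplicities $3,1,3$. Hence $\la x,x\ra=\frac23$. Also $\sigma_x^3=1$, because the weights of $\C^7$ generate the weight lattice of $sl_7$. Set
\[
f=\hat\nu\sigma_x .
\]
Then $f^3=\theta$, the order of $f$ is $6$, and $W_1^f=gl_3\oplus\fs$ has type $A_{2,2}B_{3,6}U(1)$, with Cartan subalgebra $\h$.

\begin{lemma}\label{spin}
The automorphism $f$ satisfies the orbifold condition, and $W^T(f)$ has a vector of degree one whose weight restricts to $\gamma=\frac12(1,1,1)$ on $\h\cap\fs$.
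\end{lemma}

\begin{proof}
The subspace $\Omega$ of degree $\frac76$ in $W^T(\hat\nu)$ is a module for $so_7\oplus\fs$. The zero mode of $e^\alpha$ equals that of its average under $\hat\nu$. This average lies in the first summand if $\alpha$ is in the first component of $Q$, and in $\fs$ otherwise. By (N3), each summand thus has an element acting invertibly on $\Omega$. It follows that neither summand has the weight zero on $\Omega$: otherwise all its semisimple elements, and by density all its elements, would have determinant zero.

An irreducible $so_7$-module without the weight zero has a half-integral highest weight, so $\pm\gamma$ are among its weights. Hence $\Omega$ has a vector of weight $(-\gamma,\gamma)$. By \eqref{shift}, its degree in $W^T(f)$ is
\[
\tfrac76-\tfrac12+\tfrac13=1 .
\]
In particular, the degrees of $W^T(f)$ lie in $\frac16\Z$. The image of $f$ in $H$ has order $6$, so the required positivity follows from (N3).
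\end{proof}

\section{$\Z_6$-orbifold construction}

We can now prove the existence theorem.

\begin{theorem}\label{exist}
The orbifold $V=\tilde W(f)$ is a strongly regular holomorphic VOA of central charge $24$, and $V_1$ has type $F_{4,6}A_{2,2}$.
\end{theorem}

\begin{proof}
By Lemma \ref{spin} and Theorems \ref{orb} and \ref{DM}, $V$ is a holomorphic VOA and $V_1$ is semisimple. Consider the blocks of $V_1$ for the reverse automorphism, whose fixed subalgebra is $W_1^f$. Let $\fc$ be the block containing $\fs$. The long roots of $\fs$ have norm $\frac13$ and the roots of $A_{2,2}$ have norm $1$. By Lemma \ref{block}(3), $A_{2,2}$ lies in another block. Hence
\[
\rk\Phi_\fc\leq4\qquad\text{and}\qquad\dim V_1-\dim\fc\geq8 .
\]

The irreducible root systems of rank at most $4$ containing $B_3$ are $B_3$, $BC_3$, $B_4$, $BC_4$ and $F_4$. In the first four, the projection of every root to the span of $B_3$ lies in the root lattice of $B_3$. But Lemma \ref{spin} gives a root of $\fc$ which projects to $\gamma$. Therefore $\Phi_\fc=F_4$. By Lemma \ref{block}, $mk=6$ and $\fb$ is $E_6$ or $F_4$, so $r=2m$ or $r=\frac32m$. By \eqref{ratio},
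\[
\dim V_1-\dim\fc=\begin{cases}24-30m&\text{if }\fb=E_6,\\ 24-16m&\text{if }\fb=F_4.\end{cases}
\]
Thus $\fb=F_4$, $m=1$ and $k=6$. The complementary ideal has dimension $8$, so it is $A_{2,2}$.
\end{proof}

\section{Uniqueness for the Lie algebras $F_{4,6}A_{2,2}$, $E_{7,3}A_{5,1}$ and $A_{8,3}A_{2,1}^2$}

In this section, $V$ is an arbitrary holomorphic VOA with one of these three weight one Lie algebras. We first show that $W$ is an orbifold of $V$, and then determine the reverse automorphism.

\subsection{Orbifolds by inner automorphisms}
Write $V_1=\g'\oplus\g''$, where $\g'$ is the ideal of type $F_4$, $E_7$ or $A_8$, and fix a Cartan subalgebra $\h$. Let $\Lambda_j$ and $\dL_j$ be the fundamental weights of $\g'$ and of the simple ideals of $\g''$, numbered as in Bourbaki, with $\Lambda_0=\dL_0=0$. Define $h\in\h$ and $n$ by the following table, and put $\sigma=\sigma_h$. The index $i\in\{1,2\}$ will be chosen in Lemma \ref{sign}.
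\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}
\hline
V_1&h&\la h,h\ra&n&V_1^\sigma\\ \hline
F_{4,6}A_{2,2}&(2\Lambda_4,\,2\dL_1)&\frac23+\frac43&6&B_{3,6}A_{2,2}U(1)\\
E_{7,3}A_{5,1}&(\Lambda_2,\,\dL_1)&\frac76+\frac56&3&A_{6,3}A_{5,1}U(1)\\
A_{8,3}A_{2,1}^2&(\Lambda_1+\Lambda_8,\,\dL_1,\,\dL_i)&\frac23+\frac23+\frac23&3&A_{6,3}A_{2,1}^2U(1)^2\\ \hline
\end{array}
\]
In every case, $h$ is an integral weight of norm $2$.

\begin{lemma}\label{order}
The automorphism $\sigma$ has order $n$ and satisfies the orbifold condition, and $V_1^\sigma$ is as in the table.
\end{lemma}

\begin{proof}
The element $h$ is integral on the roots of $\g''$. For a root $\alpha=\sum c_j\alpha_j$ of $\g'$, the number $n\la h,\alpha\ra$ is $c_4$, $c_2$ or $c_1+c_8$, respectively, and it takes the values $0,\pm1,\pm2$. This gives $V_1^\sigma$ and shows that $\sigma$ has order $n$ on $V_1$.

In the first and third cases, $nh$ is in the coroot lattice, so $\sigma^n=1$. In the second case, let $\mu$ be a weight of a submodule $L_{E_7}(3,\lambda)\otimes L_{sl_6}(1,\dL_j)$ of $V$. Modulo $\Z$, both $(\Lambda_2|\lambda)$ and $(\lambda|\lambda)$ are $0$ if $\lambda$ is in the root lattice and $\frac12$ otherwise. Hence
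\[
3\la h,\mu\ra\equiv(\lambda|\lambda)+\frac j2\equiv42\left(\frac{(\lambda|\lambda+2\rho)}{42}+\frac{j(6-j)}{12}\right)\pmod{\Z}.
\]
The expression in parentheses is the lowest degree of the submodule, which is an integer. So again $\sigma^n=1$. The orbifold condition follows from \eqref{shift} and Lemma \ref{pos}.
\end{proof}

Put $\tilde V=\tilde V(\sigma)$ and let $g$ be the reverse automorphism. Then $\tilde V_1^g=V_1^\sigma$, and $\tilde V_1$ is semisimple by Theorem \ref{DM}. In the rest of this subsection, blocks and the ratio $r$ refer to $\tilde V_1$ and $g$.

By \eqref{shift}, the vacuum vector of $V$ has degree one and weight $h$ in $V^T(\sigma)$. Thus \emph{$h$ is a root of $\tilde V_1$.} Let $\fa$ be its block. Let $\fs$ be the ideal $B_{3,6}$ or $A_{6,3}$ of $V_1^\sigma$, and let $\fc$ be the block containing $\fs$.

\begin{lemma}\label{two}
The block $\fa$ is a simple ideal of level one, so $r$ is an integer. Moreover, $\g''\subset\fa$, $\fa\neq\fc$ and $\rk\Phi_\fa\geq\rk\g''+1$.
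\end{lemma}

\begin{proof}
Since $h$ has norm $2$, Lemma \ref{block}(1) gives $m=k=1$ for $\fa$. Every simple ideal of $\g''$ has a root which is not orthogonal to $h$, so $\g''\subset\fa$. The bound on the rank holds because $h\notin\g''$. The long roots of $\fs$ have norm $\frac13$ or $\frac23$, so $\fa\neq\fc$ by Lemma \ref{block}(3).
\end{proof}

In the first two cases $\dim\h=\rk\fs+\rk\g''+1$, and counting ranks gives
\begin{equation}\label{split}
\tilde V_1=\fa\oplus\fc,\qquad\fc^g=\fs .
\end{equation}
In the third case $\rk\Phi_\fa$ is $5$ or $6$, and \eqref{split} holds if it is $6$.

\begin{lemma}\label{sign}
If $V_1$ has type $A_{8,3}A_{2,1}^2$, then $\rk\Phi_\fa=6$ for at least one $i\in\{1,2\}$.
\end{lemma}

\begin{proof}
For $(p,q,q')\in\Z_9\times\Z_3\times\Z_3$, put
\[
J(p,q,q')=L_{sl_9}(3,3\Lambda_p)\otimes L_{sl_3}(1,\dL_q)\otimes L_{sl_3}(1,\dL_{q'}).
\]
These modules are simple currents, and their labels add under fusion \cite{Li2}. As $V$ is simple, the labels occurring in $V$ form a subgroup. We shall show that $\rk\Phi_\fa=5$ forces one of the labels $(\pm1,-1,-i)$ to occur. This cannot happen for both values of $i$. Indeed, the sum or the difference of the two labels would be $(0,1,0)$ or $(0,0,1)$, and these modules have lowest degree $\frac13$.

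Suppose that $\rk\Phi_\fa=5$. The root $-h$ and the simple roots of $\g''$ form a diagram of type $A_5$. Hence $\fa=A_{5,1}$, $r=6$ and $\dim\tilde V_1=168$. If $\Phi_\fc$ had rank $6$, we would have $\fb=A_6$ and $r=7/k\neq6$. So it has rank $7$ and $\tilde V_1=\fa\oplus\fc$. Then $\dim\fc=133$, which is prime to $3$, so $\fc$ is simple of type $E_7$.

Let $\ep_1,\dots,\ep_9$ be the weights of the natural module of $\g'=sl_9$, so that $(\ep_a|\ep_b)=\delta_{ab}-\frac19$ and $\Lambda_1+\Lambda_8=\ep_1-\ep_9$. Every subsystem $A_6$ of $E_7$ lies in a subsystem $A_7$. Hence $\fc$ has a pair of roots restricting to $\pm\ep_2$ on $\h\cap\fs$. They are not roots of $\fc^g$, so one of them, say $\beta$, has its root vector in $V^T(\sigma)$. Since $\beta$ is orthogonal to $\Phi_\fa$, formula \eqref{shift} shows that $V_2$ has a vector of weight
\[
\beta-h=(\beta-\ep_1+\ep_9,\,-\dL_1,\,-\dL_i).
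\]
In particular, $\beta$ is an integral weight of $sl_9$ orthogonal to $\ep_1-\ep_9$, so $\pm\beta=\ep_2+c(\ep_1+\ep_9)$ with $c\in\Z$. It has the same length as the roots of $\fs$, that is, $1+2c^2-\frac19(1+2c)^2=2$. Thus $c=1$, and $\beta-\ep_1+\ep_9$ is $\ep_2+2\ep_9$ or $-(\ep_2+2\ep_1)$.

The weight $\beta-h$ occurs in degree $2$ in some submodule
\[
L_{sl_9}(3,\lambda)\otimes L_{sl_3}(1,\dL_2)\otimes L_{sl_3}(1,\dL_{3-i})
\]
of $V$. This submodule meets $V_0\oplus V_1$ trivially, so its lowest degree is $2$. This means that $(\lambda|\lambda+2\rho)=32$. Moreover, $\lambda$ or its dual dominates $(2,1,0^7)$, in coordinates with respect to the $\ep_a$. Write it as a non-increasing integer vector with sum $3$. Then it is $(2,1,0^7)$ or $(3,0^8)$, or else it has a negative entry and dominates $(2,1,1,0^5,-1)$. The corresponding values of $(\lambda|\lambda+2\rho)$ are $26$, $32$ and at least $40$. Therefore $\lambda$ is $3\Lambda_1$ or $3\Lambda_8$, and the submodule is $J(\pm1,-1,-i)$.
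\end{proof}

We choose $i$ as in Lemma \ref{sign}, so that \eqref{split} holds in all cases.

\begin{proposition}\label{toW}
We have $\tilde V\cong W$. The automorphism $g$ preserves the simple ideal $\fa$ and permutes the other three cyclically.
\end{proposition}

\begin{proof}
By \eqref{split}, $\Phi_\fc$ contains the root system of $\fs$ and has the same rank, so it is $A_6$, $BC_3$ or $B_3$. By Lemma \ref{block}, either $\fb=A_6$ and $mk=3$, or $\fb\in\{B_3,D_4\}$ and $mk=6$. Now $r$ is an integer, and
\[
\dim\fa=24(r+1)-m\dim\fb .
\]
If $\fb=B_3$, then $r=5/k$, so $k=1$ and $\dim\fa=18$. If $\fb=D_4$, then $r=m$ and $\dim\fa=24-4m\in\{20,16,12,0\}$. No simple Lie algebra has any of these dimensions. Hence $\fb=A_6$ and $r=7/k$, which gives $k=1$, $m=3$ and $\dim\fa=48$. Thus $\tilde V_1$ has type $A_{6,1}^4$, and $\tilde V\cong W$ by Theorem \ref{DM}.
\end{proof}

\subsection{Conjugacy of the reverse automorphisms}
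We regard $g$ as an automorphism of $W$. By \eqref{split}, $\fa^g$ is isomorphic to $gl_3$, $gl_6$ or $gl_3\oplus gl_3$ in the three cases. Recall that the outer involutions of $sl_7$ correspond to the non-degenerate symmetric forms on $\C^7$ up to scalars, so they are all conjugate by inner automorphisms.

\begin{proposition}\label{conj}
Let $g,g'\in\Aut(W)$ arise in this way from two holomorphic VOAs with the same weight one Lie algebra. Then $\la g\ra$ and $\la g'\ra$ are conjugate in $\Aut(W)$.
\end{proposition}

\begin{proof}
We adjust $g'$ in four steps, using that inner automorphisms of $W_1$ extend to $W$.

\emph{The image in $H$.} If $n=3$, the image of $\la g\ra$ is a Sylow $3$-subgroup of $H$. If $n=6$, then $g^3$ preserves every simple ideal, and it is outer on $\fb$ because $\fb^{g^3}\cong\fs\cong so_7$. By (N1) it maps to $-1$, so the image of $\la g\ra$ is the product of $\{\pm1\}$ and a Sylow $3$-subgroup. The same holds for $g'$. After conjugating $g'$ and possibly inverting it, we may assume that $g$ and $g'$ have the same image in $H$. They then have the same blocks $\fa$ and $\fc$.

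\emph{The action on $\fa$.} We claim that $g|_\fa$ is determined up to conjugacy in $\Aut(sl_7)$. If $n=3$, it is conjugation by a matrix $A$ with $A^3=1$. The three cube roots of unity have multiplicities $6,1,0$ in the second case and $3,3,1$ in the third. Multiplying $A$ by scalars and passing to $(A^t)^{-1}$ permute these eigenvalues arbitrarily, which proves the claim. If $n=6$, we may assume that $g^3$ acts as $X\mapsto-X^t$. Then $g^4$ is conjugation by some $A\in SO_7$ with $A^3=1$, and $\fa^g\cong gl_p\oplus so_{7-2p}$, where $p$ is the multiplicity of $e^{2\pi\sqrt{-1}/3}$ in $A$. Hence $p=3$, which determines $A$ up to conjugacy in $SO_7$.

The same applies to $g'$. Every automorphism of $\fa$ is induced by an inner automorphism of $W$ or by its product with $\theta$, and these have central image in $H$. So we may also assume that $g=g'$ on $\fa$.

\emph{The action on $\fc$.} On $\fb$, the automorphisms $g^3$ and $(g')^3$ are both trivial or both outer involutions. Conjugating $g'$ by an inner automorphism of $\fb$, we may assume that they agree there. Define $\phi$ to be the identity on $\fa$ and $(g')^jg^{-j}$ on $g^j\fb$ for $j=0,1,2$. Then $\phi g=g'\phi$ on $W_1$, and $\phi$ is inner because $g$ and $g'$ have the same image in $H$. So we may assume that $g=g'$ on $W_1$.

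\emph{The action on $W$.} Now $g'\in Zg$. As $|Z|=49$ is prime to $n$, both $\la g\ra$ and $\la g'\ra$ are complements to the abelian normal subgroup $Z$ in $Z\la g\ra$. They are conjugate by the Schur--Zassenhaus theorem.
\end{proof}

We have reached the uniqueness theorem.

\begin{theorem}\label{unique}
Let $V$ and $V'$ be strongly regular holomorphic VOAs of central charge $24$ whose weight one Lie algebras have the same type, which is $F_{4,6}A_{2,2}$, $E_{7,3}A_{5,1}$ or $A_{8,3}A_{2,1}^2$. Then $V\cong V'$.
\end{theorem}

\begin{proof}
By Theorem \ref{orb} and Propositions \ref{toW} and \ref{conj}, $V\cong\tilde W(g)\cong\tilde W(g')\cong V'$.
\end{proof}

Finally, we recover the form in which existence was obtained in \cite{LL}.

\begin{corollary}
The holomorphic VOA $U$ with $U_1=A_{8,3}A_{2,1}^2$ has an involution with fixed Lie algebra $B_{4,6}A_{2,2}$ whose orbifold is the holomorphic VOA $V$ with $V_1=F_{4,6}A_{2,2}$.
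\end{corollary}

\begin{proof}
The involution $\sigma^3$ of $V$ has fixed Lie algebra $B_{4,6}A_{2,2}$, and it satisfies the orbifold condition by \eqref{shift} and Lemma \ref{pos}. By Theorems \ref{orb} and \ref{unique}, it is enough to show that $Y=\tilde V(\sigma^3)$ has $Y_1=A_{8,3}A_{2,1}^2$. The summands $M^0$ and $M^3$ of $\tilde V(\sigma)$ lie in $Y$, so $\dim Y_1\geq\dim W_1^{g^2}=48+18$. Hence $r>\frac32$ for $Y_1$.

By Lemma \ref{block}, $Y_1$ has two blocks for the reverse involution, with fixed algebras $B_{4,6}$ and $A_{2,2}$. No involution of a simple Lie algebra has fixed algebra $sl_3$, so the second block is $A_{2,2}$ or $A_{2,1}^2$. As $r>\frac32$, it is $A_{2,1}^2$, and $r=3$. The first block then has dimension $80$ and at most two simple ideals, so it is $A_{8,3}$.
\end{proof}

\begin{thebibliography}{EMS2}

\bibitem[BLS]{BLS} K. Betsumiya, C. H. Lam and H. Shimakura, Automorphism groups and uniqueness of holomorphic vertex operator algebras of central charge 24, arXiv:2203.15992.

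\bibitem[CM]{CM} S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex operator subalgebras, arXiv:1603.05645.

\bibitem[CS]{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem[DL]{DL} C. Dong and J. Lepowsky, The algebraic structure of relative twisted vertex operators, \emph{J. Pure Appl. Algebra} 110 (1996), 259--295.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Modular-invariance of trace functions in orbifold theory and generalized Moonshine, \emph{Comm. Math. Phys.} 214 (2000), 1--56.

\bibitem[DM1]{DM1} C. Dong and G. Mason, Holomorphic vertex operator algebras of small central charge, \emph{Pacific J. Math.} 213 (2004), 253--266.

\bibitem[DM2]{DM2} C. Dong and G. Mason, Rational vertex operator algebras and the effective central charge, \emph{Int. Math. Res. Not.} (2004), 2989--3008.

\bibitem[DM3]{DM3} C. Dong and G. Mason, Integrability of $C_2$-cofinite vertex operator algebras, \emph{Int. Math. Res. Not.} (2006), Art. ID 80468.

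\bibitem[DN]{DN} C. Dong and K. Nagatomo, Automorphism groups and twisted modules for lattice vertex operator algebras, \emph{Contemp. Math.} 248 (1999), 117--133.

\bibitem[EMS1]{EMS1} J. van Ekeren, S. M\"oller and N. R. Scheithauer, Construction and classification of holomorphic vertex operator algebras, \emph{J. Reine Angew. Math.} 759 (2020), 61--99.

\bibitem[EMS2]{EMS2} J. van Ekeren, S. M\"oller and N. R. Scheithauer, Dimension formulae in genus zero and uniqueness of vertex operator algebras, arXiv:1704.00478.

\bibitem[Ho]{Ho} G. H\"ohn, On the genus of the Moonshine module, arXiv:1708.05990.

\bibitem[HM]{HM} G. H\"ohn and S. M\"oller, Systematic orbifold constructions of Schellekens' vertex operator algebras from Niemeier lattices, \emph{J. Lond. Math. Soc.} 106 (2022); arXiv:2010.00849.

\bibitem[K]{K} V. G. Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

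\bibitem[La1]{La1} C. H. Lam, Cyclic orbifolds of lattice vertex operator algebras having group-like fusions, \emph{Lett. Math. Phys.} 110 (2020), 1081--1112.

\bibitem[La2]{La2} C. H. Lam, Unitary forms for holomorphic vertex operator algebras of central charge 24, arXiv:2211.15952.

\bibitem[LL]{LL} C. H. Lam and X. Lin, A holomorphic vertex operator algebra of central charge 24 with weight one Lie algebra $F_{4,6}A_{2,2}$, arXiv:1612.08123.

\bibitem[LM]{LM} C. H. Lam and M. Miyamoto, A lattice theoretical interpretation of generalized deep holes of the Leech lattice vertex operator algebra, \emph{Forum Math. Sigma} 11 (2023).

\bibitem[LS1]{LS1} C. H. Lam and H. Shimakura, Orbifold construction of holomorphic vertex operator algebras associated to inner automorphisms, \emph{Comm. Math. Phys.} 342 (2016), 803--841; arXiv:1501.05094.

\bibitem[LS2]{LS2} C. H. Lam and H. Shimakura, Reverse orbifold construction and uniqueness of holomorphic vertex operator algebras, \emph{Trans. Amer. Math. Soc.} 372 (2019), 7001--7024; arXiv:1606.08979.

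\bibitem[Le]{Le} J. Lepowsky, Calculus of twisted vertex operators, \emph{Proc. Nat. Acad. Sci. U.S.A.} 82 (1985), 8295--8299.

\bibitem[Li1]{Li1} H. Li, Local systems of twisted vertex operators, vertex operator superalgebras and twisted modules, \emph{Contemp. Math.} 193 (1996), 203--236.

\bibitem[Li2]{Li2} H. Li, Certain extensions of vertex operator algebras of affine type, \emph{Comm. Math. Phys.} 217 (2001), 653--696.

\bibitem[MS1]{MS1} S. M\"oller and N. R. Scheithauer, Dimension formulae and generalised deep holes of the Leech lattice vertex operator algebra, \emph{Ann. of Math.} 197 (2023), 221--288.

\bibitem[MS2]{MS2} S. M\"oller and N. R. Scheithauer, A geometric classification of the holomorphic vertex operator algebras of central charge 24, \emph{Algebra Number Theory} 18 (2024); arXiv:2112.12291.

\bibitem[SS]{SS} D. Sagaki and H. Shimakura, Application of a $\Z_3$-orbifold construction to the lattice vertex operator algebras associated to Niemeier lattices, \emph{Trans. Amer. Math. Soc.} 368 (2016), 1621--1646.

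\bibitem[Sc]{Sc} A. N. Schellekens, Meromorphic $c=24$ conformal field theories, \emph{Comm. Math. Phys.} 153 (1993), 159--185.

\end{thebibliography}

\end{document}
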